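\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\lm}{\backslash}
\newcommand{\LL}[1]{\mathrm{L}^2(#1)}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
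\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\title{Ramanujan Covers of Symplectic and Orthogonal Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ramanujan complex, Ramanujan cover, affine building, generic representation, Arthur packet, congruence subgroup property}

\begin{document}

\begin{abstract}
A cover between finite quotients of an affine building is \emph{completely Ramanujan} if the new spectrum of every natural operator, in every dimension, lies in the spectrum of the building. First suggested that, under suitable assumptions, every finite quotient should have a Ramanujan cover. We study this for the buildings of $\Sp_{2n}(F)$ and split $\SO_{2n+1}(F)$, where $F$ is a $p$-adic field and $n\geq 2$.

We show that these buildings have infinitely many quotients with a completely Ramanujan cover of any prescribed prime degree, including degree $2$. Moreover, for congruence quotients of principal level at a place with residue field $\mathbb{F}_q$ of odd characteristic $\ell$, a uniformly random $\Z/\ell$-cover is completely Ramanujan with probability $1-O_n(q^{-3})$.

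Some assumption on the quotient is necessary. For $n\geq 4$, the building of $\Sp_{2n}(F)$ has infinitely many finite quotients none of whose nontrivial finite covers is Ramanujan, even in dimension $0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X'\to X$ be a cover of finite $r$-regular graphs. The eigenvalues of $X'$ which do not come from $X$ are called \emph{new}, and the cover is \emph{Ramanujan} if they all lie in $[-2\sqrt{r-1},2\sqrt{r-1}]$, the spectrum of the $r$-regular tree. This relative notion goes back to Friedman \cite{Fri} and to Bilu and Linial \cite{BL}. Every bipartite regular graph has a Ramanujan double cover \cite{MSS}, and a Ramanujan cover of any given degree \cite{HPS}. On the probabilistic side, a large random $r$-regular graph is Ramanujan with probability about $0.69$ \cite{HMY}.

In higher dimension the tree is replaced by an affine building. Ramanujan quotients of the building of $\mathrm{PGL}_d$ were constructed by Lubotzky, Samuels and Vishne \cite{LSV} and by Li \cite{Li}. First \cite{First} defined a spectrum which accounts for all natural operators in all dimensions, and proved that these complexes, and their analogues for inner forms of $\mathrm{PGL}_d$, are Ramanujan for all such operators at once. Dalal, M\'inguez and Zou \cite{DMZ} recently treated the buildings of $p$-adic unitary groups.

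All the groups just mentioned have absolute type $A$, and the constructions rest on division algebras. For symplectic and orthogonal groups one meets automorphic representations which are neither tempered nor one-dimensional \cite{HPSh,BLS}. The known results there are of another kind, e.g.\ the zeta identity of \cite{FLW} and the density theorem of \cite{EGG}.

First anticipated that Ramanujan quotients need not exist in general. In \cite[Rm.~5.17]{First} he therefore introduced Ramanujan \emph{covers} of complexes, and suggested that under suitable assumptions every finite quotient has one. The methods used for graphs do not apply to this problem, since the signs on the edges of a complex cannot be chosen independently. The purpose of this paper is to examine the suggestion for symplectic and odd orthogonal buildings.

\medskip

Let $F$ be a finite extension of $\Q_p$, let $n\geq 2$, and let $\calB$ be the building of $\Sp_{2n}(F)$ or of split $\SO_{2n+1}(F)$. We prove that for every prime $\ell$, infinitely many finite quotients of $\calB$ have a completely Ramanujan cyclic cover of degree $\ell$ (Theorem~\ref{TH:every-prime}). For $\ell=2$ this gives signings of these complexes such that all the signed Laplacians and signed Hecke operators have their spectrum inside that of $\calB$. To our knowledge, these are the first infinite families of Ramanujan covers for these buildings.

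Next, we show that such covers are typical. Suppose $X$ is a congruence quotient of principal level at a place with residue field $\mathbb{F}_q$ of odd characteristic $\ell$. Then a uniformly random class in $H^1(X,\Z/\ell)$ defines a completely Ramanujan cover with probability at least $1-C_nq^{-3}$ (Theorem~\ref{TH:random}). There is no error term in the spectral bound, and $C_n$ depends only on $n$. In the symplectic case, \emph{every} finite quotient of $\calB$ is covered by such an $X$ (Corollary~\ref{CR:virtual}).

Finally, we show that the suggestion fails if no assumption is made on the quotient. When $n\geq 4$, the building of $\Sp_{2n}(F)$ has infinitely many finite quotients with no nontrivial Ramanujan cover of any degree, Galois or not, even if only operators on vertices are considered (Theorem~\ref{TH:none}).

\medskip

We now describe the proofs and their sources. A cyclic cover is given by a character of a compact open subgroup of an adelic group. We show that for almost all such characters, every local representation containing the character is generic. Results of this kind go back to Rodier \cite{Rod}, and the characters used for double covers are those of Gross and Reeder \cite{GR}. We then use the principle, due to Shahidi \cite{Sha}, that an automorphic representation with one generic component should be tempered; compare \cite{HLL2}. In our situation it follows from Arthur's classification \cite{Art}, which is now unconditional by the preprints \cite{AGIKMS,HD}, together with theorems of Hazeltine, Liu and Lo \cite{HLL} and of Caraiani \cite{Car}. Forcing temperedness by a local type is also the strategy of Sawin and Templier \cite{ST} over function fields, and Ramanujan local systems on cubical complexes appear in \cite{JL}.

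The negative result uses no automorphic forms. It combines the subgroup obstruction of Burger, Li and Sarnak \cite{BLS} with the congruence subgroup property and a theorem of Cameron and Kantor \cite{CK}.

We stress what is not achieved. The positive results concern covers. They do not produce Ramanujan complexes, and the base of a Ramanujan cover need not be Ramanujan (Remark~\ref{RM:final}). We prove nothing for type $D$ or the exceptional types.

\medskip

The paper is organized as follows. Chapter~\ref{sec:covers} recalls Ramanujan covers and arithmetic quotients. Chapter~\ref{sec:whittaker} is local, and exhibits characters which force genericity. Chapter~\ref{sec:automorphic} contains the automorphic input. Ramanujan covers are constructed in Chapter~\ref{sec:existence}, and quotients without them in Chapter~\ref{sec:none}.

\section*{Notation}

Throughout, $F$ is a finite extension of $\Q_p$ and $n\geq 2$. We let $\bS$ denote $\Sp_{2n}$ (the \emph{symplectic case}) or split $\SO_{2n+1}$ (the \emph{orthogonal case}), and $\tilde{\bS}$ its simply connected cover. The building of $\bS$ over $F$ is $\calB$, and $G$ is the image of $\tilde{\bS}(F)$ in $\mathrm{Aut}(\calB)$.

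For a number field $k$, we write $\A$ for its adeles, $\A^\Sigma$ for the adeles away from a set of places $\Sigma$, and $k_\infty=k\otimes\R$. For a finite place $v$, the ring of integers of $k_v$ is $\calO_v$, and its residue field $\kappa_v$ has $q_v$ elements. Characters of profinite groups are continuous, and covers are connected.

\section{Ramanujan Covers}\label{sec:covers}

\subsection{The Definition}\label{subsec:definition}

As in \cite{First}, we write $\Gamma\leq_\calB G$ if $\Gamma\lm\calB$ is a simplicial complex covered by $\calB$. Equivalently, every nontrivial element of $\Gamma$ moves every vertex a distance greater than $2$ \cite[Cor.~3.10]{First}. When $\Gamma$ is also cocompact, we call $\Gamma\lm\calB$ a \emph{finite quotient} of $\calB$.

Let $X'=\Gamma'\lm\calB\to X=\Gamma\lm\calB$ be a cover of finite quotients. A function on the $i$-cells of $X'$ is \emph{new} if it sums to zero on every fiber. The algebra of $G$-equivariant operators on finitely supported functions on the $i$-cells of $\calB$ acts on the new functions. The cover is \emph{Ramanujan in dimension $i$} if this module is weakly contained in the $\ell^2$-space of the $i$-cells of $\calB$. It is \emph{completely Ramanujan} if the same holds for all the semi-elementary functors of \cite{First}, which include forms, flags and cells of all dimensions \cite[Rm.~5.17]{First}. We only need the following two facts.
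\begin{enumerate}
\item[(R1)] The cover is completely Ramanujan if every irreducible subrepresentation of the orthogonal complement of $\LL{\Gamma\lm G}$ in $\LL{\Gamma'\lm G}$ is tempered \cite[Th.~6.21, Rm.~6.29]{First}.
\item[(R2)] If the cover is Ramanujan in dimension $0$, and $T$ is an equivariant operator on the vertices, then the norm of $T$ on new functions is at most its norm on $\ell^2(\calB^{(0)})$.
\end{enumerate}

\subsection{Arithmetic Quotients}\label{subsec:arithmetic}

An \emph{arithmetic datum} $(k,\eta,\bG)$ consists of a totally real number field $k$, a place $\eta$ with $k_\eta=F$, and a $k$-form $\bG$ of $\tilde{\bS}$ which is split at $\eta$ and such that $\bG(k_\infty)$ is compact. We denote the center of $\bG$ by $\bZ\cong\mu_2$. For a compact open subgroup $K\leq\bG(\A^{\infty,\eta})$, set
\[
\Lambda(K)=\bG(k)\cap K,\qquad \Gamma(K)=\mathrm{im}(\Lambda(K)\to G),\qquad X(K)=\Gamma(K)\lm\calB .
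\]
The group $\Lambda(K)$ is a cocompact lattice in $\bG(F)$. By strong approximation, it is dense in $K$ and
\begin{equation}\label{EQ:strong}
\bG(k)\lm\bG(\A)/\bG(k_\infty)K=\Lambda(K)\lm\bG(F).
\end{equation}

\begin{lem}\label{LM:field}
There is a totally real field $k$ of even degree and a place $\eta$ with $k_\eta\cong F$, such that every prime number lies below a place different from $\eta$, and $q_v\geq 5$ for all finite $v\neq\eta$. For every finite place $w\neq\eta$, there is a datum $(k,\eta,\bG)$ with $\bG$ split at $w$.
\end{lem}

\begin{proof}
Take an even $m\geq[F:\Q_p]+3$. By Krasner's lemma and weak approximation, there is a totally real $k$ of degree $m$ such that $k\otimes\Q_p$ is the product of $F$ and an unramified field, and such that those of $2,3$ which differ from $p$ are inert. This $k$ has the required properties.

In the symplectic case, let $D$ be the quaternion $k$-algebra ramified exactly at the real places, and let $\bG$ be the unitary group of the form $\sum\bar{x}_iy_i$ on $D^n$. In the orthogonal case, take the spin group of a diagonal form whose coefficients are totally positive, and are close at $\eta$ and $w$ to those of a split form.
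\end{proof}

\begin{lem}\label{LM:free}
Fix a datum and a compact open subgroup $K_0$. For all but finitely many places $u$, the following holds. If $K\leq K_0$ is open, and the characteristic polynomial of $\Ad(g_u)$ is congruent to $(T-1)^{\dim\bG}$ modulo $u$ for all $g\in K$, then $\Gamma(K)\leq_\calB G$.
\end{lem}

\begin{proof}
By cocompactness, the noncentral elements of $\Lambda(K_0)$ which move some vertex a distance at most $2$ form finitely many conjugacy classes. These elements are semisimple, since $\bG(k_\infty)$ is compact. Their adjoint characteristic polynomials therefore differ from $(T-1)^{\dim\bG}$, and still do so modulo almost every $u$.
\end{proof}

We shall use the congruence subgroup property in the following form.

\begin{thm}\label{TH:CSP}
For every datum and every $K$, the profinite completion of $\Lambda(K)$ is $K$.
\end{thm}

\begin{proof}
The group $\bG$ has type $B_n$ or $C_n$ and has rank $n\geq2$ at $\eta$, so the congruence kernel is central, by work of Kneser, Rapinchuk and Tomanov \cite[Th.~9.24]{PlR}. It is then dual to the metaplectic kernel. The latter is trivial because $\bG$ is isotropic at the non-archimedean place $\eta$ \cite{PrR}.
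\end{proof}

\section{Whittaker Pairs}\label{sec:whittaker}

In this chapter, $L$ is a finite extension of $\Q_\ell$ with ring of integers $\calO$, maximal ideal $\frp=\varpi\calO$ and residue field $\kappa$ of size $q$. We fix a character $\psi$ of $L$ which is trivial on $\frp$ but not on $\calO$, and also regard it as a character of $\kappa$.

\subsection{A Criterion for Genericity}

Let $N$ be the group of $L$-points of the unipotent radical of a Borel subgroup. A character $\theta$ of $N$ is \emph{nondegenerate} if it is nontrivial on every simple root group. A smooth representation $V$ is \emph{generic} if its space of $(N,\theta)$-coinvariants is nonzero for some such pair $(N,\theta)$.

Let $J\leq\tilde{\bS}(L)$ be compact and open, and let $\chi$ be a character of $J$. Recall that $g$ \emph{intertwines} $\chi$ if $\chi(gjg^{-1})=\chi(j)$ for all $j\in J\cap g^{-1}Jg$. This depends only on the double coset $JgJ$.

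\begin{dfn}
We call $(J,\chi)$ a \emph{Whittaker pair} if there are $N$ and a nondegenerate $\theta$ such that
\begin{enumerate}
\item[(W1)] $\theta=\chi$ on $N\cap J$, and
\item[(W2)] no element of $N-J$ intertwines $\chi$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{LM:generic}
Let $(J,\chi)$ be a Whittaker pair. A smooth representation $V$ containing a nonzero vector $v$ on which $J$ acts by $\chi$ is generic.
\end{lem}

\begin{proof}
Choose a functional $\lambda$ on $V$ with $\lambda(v)=1$ and $\lambda(jx)=\chi(j)\lambda(x)$ for $j\in J$, $x\in V$. Then $\lambda(gv)=0$ unless $g$ intertwines $\chi$. Hence, for every compact open subgroup $N'\leq N$ containing $N\cap J$,
\[
\lambda\Big(\int_{N'}\theta(u)^{-1}uv\,du\Big)=\int_{N\cap J}\theta(u)^{-1}\chi(u)\,du=\mathrm{vol}(N\cap J)\neq0 .
\]
A vector with zero image in the $(N,\theta)$-coinvariants is killed by the integral on the left for all large $N'$. So the image of $v$ is nonzero.
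\end{proof}

\subsection{The First Congruence Subgroup}\label{subsec:congruence}

Assume here that $\ell$ is odd. Realize $\bS$ in $\GL_d$, with $d=2n$ or $2n+1$, using a bilinear form with antidiagonal Gram matrix. The upper triangular matrices in $\bS$ then form a Borel subgroup. Let $\frg$ be the Lie algebra. The form $\tr(XY)$ is perfect on $\frg(\calO)$, because $\frg$ is an eigenspace of the adjoint involution, which preserves this form.

Let $J^i=\ker(\tilde{\bS}(\calO)\to\tilde{\bS}(\calO/\frp^i))$ and $J=J^1$. The group $J$ is pro-$\ell$, and maps isomorphically onto the first congruence subgroup of $\bS(\calO)$. An element of $\tilde{\bS}(L)$ which lies in a pro-$\ell$ subgroup belongs to $J$ as soon as its image belongs to that congruence subgroup. Thus (W1) and (W2) may be checked in $\bS(L)$, and we do so.

The Lie algebra $\frg(\kappa)\cong J^i/J^{i+1}$ is perfect, so the closed commutator subgroup of $J$ is $J^2$. The characters of $J$ are therefore exactly
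\[
\chi_X(1+\varpi Y)=\psi(\tr(X\bar{Y}))\qquad(X\in\frg(\kappa)),
\]
where the bar denotes reduction modulo $\frp$. Call $X$ \emph{cyclic} if $\kappa^d$ is a cyclic $\kappa[X]$-module.

\begin{lem}\label{LM:Hessenberg}
Every cyclic $X\in\frg(\kappa)$ is $\bS(\kappa)$-conjugate to a matrix with $X_{ij}=0$ for $i>j+1$ and $X_{j+1,j}\neq0$ for all $j$.
\end{lem}

\begin{proof}
Let $v_0$ be a cyclic vector, let $P$ be the characteristic polynomial of $X$, and let $A=\kappa[T]/(P)$, with the involution $a\mapsto a^*$ given by $T^*=-T$. Consider the functionals $\lambda(a)=\langle a(X)v_0,v_0\rangle$ and $\lambda_0(a)=$ the coefficient of $T^{d-1}$ in $a$. Both induce nondegenerate pairings on $A$, and both are multiplied by $(-1)^{d-1}$ under the involution. Hence $\lambda(a)=\lambda_0(ca)$ for a unit $c$ with $c^*=c$.

We claim that $cuu^*\in\kappa^\times$ for some $u\in A^\times$. Decompose $A$ into local rings. On a pair of factors exchanged by the involution, every fixed unit has the form $uu^*$. On a stable factor, a fixed unit which is $1$ in the residue field has a fixed square root, since $\ell$ is odd. So if the involution is nontrivial on the residue field, then again every fixed unit has the form $uu^*$. There is at most one remaining factor, the one on which $T$ is nilpotent. Its residue field is $\kappa$, so there $c$ has this form after multiplication by a scalar. This proves the claim.

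The vector $v=u(X)v_0$ is cyclic and satisfies $\langle X^jv,v\rangle=0$ for $j\leq d-2$. Thus the spaces $V_i=\mathrm{span}(v,\dots,X^{i-1}v)$ satisfy $V_i^\perp=V_{d-i}$. By Witt's theorem, an element of $\bS(\kappa)$ carries this flag to the standard one. Since $XV_i\subseteq V_{i+1}$ and $XV_i\not\subseteq V_i$ for $0<i<d$, the lemma follows.
\end{proof}

\begin{prp}\label{PR:cyclic}
If $X$ is cyclic, then $(J,\chi_X)$ is a Whittaker pair.
\end{prp}

\begin{proof}
Conjugating by an element of $\bS(\calO)$, we may assume that $X$ is as in Lemma~\ref{LM:Hessenberg}. Let $\tilde{X}\in\frg(\calO)$ be a lift, let $N$ be the upper unitriangular subgroup, and put
\[
\theta(u)=\psi\Big(\varpi^{-1}\sum_j\tilde{X}_{j+1,j}\,u_{j,j+1}\Big)\qquad(u\in N).
\]
This is a character satisfying (W1). It is nondegenerate, because $X$ has a nonzero component in each negative simple root space, and the trace form pairs opposite root spaces perfectly.

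Suppose $u\in N$ intertwines $\chi_X$, and write $\mathfrak{L}=\frg(\calO)$. The Cayley transform $Y\mapsto(1+\varpi Y/2)(1-\varpi Y/2)^{-1}$ maps $\mathfrak{L}$ into $J$ and commutes with conjugation. Hence
\[
\psi\big(\tr((u^{-1}\tilde{X}u-\tilde{X})Y)\big)=1\qquad\forall\,Y\in\mathfrak{L}\cap u^{-1}\mathfrak{L}u .
\]
As $\mathfrak{L}$ is self-dual, this means $u^{-1}\tilde{X}u-\tilde{X}\in\varpi\mathfrak{L}+u^{-1}\varpi\mathfrak{L}u$. So there are lifts $X_1,X_2\in\mathfrak{L}$ of $X$ with $uX_1=X_2u$. The first basis vector $e_1$ is fixed by $u$, and therefore
\[
uX_1^je_1=X_2^je_1\qquad(0\leq j<d).
\]
Since $e_1$ is cyclic for $X$, both $\{X_1^je_1\}_j$ and $\{X_2^je_1\}_j$ are bases of $\calO^d$, and they agree modulo $\frp$. Thus $u\in J$, which proves (W2).
\end{proof}

\begin{lem}\label{LM:count}
Cyclic elements of $\frg(\kappa)$ exist. The proportion of non-cyclic elements is at most $C_nq^{-3}$, where $C_n$ depends only on $n$.
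\end{lem}

\begin{proof}
The sum of the negative simple root vectors is cyclic. The non-cyclic locus is the set where $1,X,\dots,X^{d-1}$ are linearly dependent, so it is defined by equations of degree bounded in terms of $n$. By B\'ezout's inequality and the standard bound for the number of points of a variety, it suffices to show that it has codimension at least $3$ over $\bar\kappa$.

A non-cyclic $X$ acts by a scalar $\lambda$ on some plane $U$. If $\lambda\neq0$, then $U$ is totally isotropic. The parabolic subalgebra stabilizing $U$ maps onto $\mathfrak{gl}(U)$, so acting by a scalar is a condition of codimension $3$ in it. The pairs $(U,X)$ thus form a variety of dimension $\dim\frg-3$.

If $\lambda=0$, then the form $\langle X\cdot,\cdot\rangle$ has corank at least $2$. The map $X\mapsto\langle X\cdot,\cdot\rangle$ identifies $\frg$ with the symmetric forms in $2n$ variables, or with the alternating forms in $2n+1$ variables. In both cases the forms of corank at least $2$ have codimension $3$.
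\end{proof}

\subsection{The Pro-$\ell$ Iwahori Subgroup}\label{subsec:Iwahori}

Now let $\ell$ be arbitrary. Let $I^+\leq\tilde{\bS}(\calO)$ be the preimage of the upper unipotent subgroup of $\tilde{\bS}(\kappa)$. Let $h$ be the Coxeter number, and let $x$ be the point of the standard apartment at which every simple affine root takes the value $1/h$. The first Moy--Prasad quotient at $x$ is a surjection $I^+\to\bigoplus_a\kappa$, indexed by the $n+1$ simple affine roots. It maps the affine root group $U_a$ onto the $a$-th summand. It kills the groups $U_b$ with $b(x)>1/h$, as well as the intersection of $I^+$ with the diagonal torus, and in particular with the center.

A character of $I^+$ is \emph{affine generic} if it factors through this quotient and is nontrivial on every summand. Such characters exist and have order $\ell$, and their nontrivial powers are affine generic. The argument below is that of \cite[\S9]{GR}.

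\begin{prp}\label{PR:Iwahori}
If $\chi$ is affine generic, then $(I^+,\chi)$ is a Whittaker pair.
\end{prp}

\begin{proof}
Let $N$ be the upper unipotent subgroup. On $N\cap I^+=N(\calO)$, the character $\chi$ has the form $\psi(\sum_\alpha c_\alpha u_\alpha)$, where the $u_\alpha$ are the simple root coordinates and $c_\alpha\in\calO^\times$. The same formula defines $\theta$.

An element $u\in N-I^+$ is not in the Iwahori subgroup. So $u\in I^+gI^+$, where $g$ normalizes the torus and has nontrivial image in the affine Weyl group. In particular $gx\neq x$. A linear combination of the simple affine roots with positive coefficients is constant, and hence $a(gx)>1/h$ for some simple $a$. Then $g^{-1}U_ag=U_{a\circ g}$ lies in $\ker\chi$, whereas $\chi$ is nontrivial on $U_a$. So $g$ does not intertwine $\chi$, and neither does $u$.
\end{proof}

\section{Automorphic Representations}\label{sec:automorphic}

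Fix a datum $(k,\eta,\bG)$ and a finite place $w\neq\eta$ at which $\bG$ splits. Let $\bG'$ be the form of $\bS$ covered by $\bG$. Thus $\bG'=\bG$ in the symplectic case and $\bG'=\bG/\bZ$ in the orthogonal case. Let $e$ be the dimension of the standard representation of the dual group of $\bS$, namely $2n+1$ or $2n$, respectively.

\subsection{Arthur Parameters}

A global parameter is a formal sum $\Psi=\boxplus_i\Pi_i[b_i]$, where $\Pi_i$ is a unitary cuspidal representation of $\GL_{e_i}(\A)$ and $\sum e_ib_i=e$. Its localization $\Psi_v$ is called \emph{tempered} if it is bounded and trivial on Arthur's $\mathrm{SL}_2$. For bounded $\Psi_v$, the latter holds exactly when all $b_i=1$. We use the following results.
\begin{enumerate}
\item[(A1)] The discrete part of the trace formula of $\bG'$ is a linear combination of the stable discrete parts for its elliptic endoscopic groups $\mathbf{E}$ \cite{ArtS}. Each of these is a linear combination of stable forms $f^{\mathbf{E}}(\Psi')=\prod_vf_v^{\mathbf{E}}(\Psi'_v)$, indexed by the global parameters of $\mathbf{E}$. The identity may be separated according to Hecke eigenvalues at almost all places \cite[Lm.~3.3.1, Cor.~3.4.3, Th.~4.1.2]{Art}.
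\item[(A2)] A bounded local parameter $\Psi_v$ of $\bS$ has a finite packet $\Pi(\Psi_v)$ of irreducible representations, which are tempered if $\Psi_v$ is. If $\Psi'_v$ maps to $\Psi_v$, then $f_v\mapsto f_v^{\mathbf{E}}(\Psi'_v)$ is a linear combination of the characters of the members of $\Pi(\Psi_v)$ \cite[Th.~1.5.1, Th.~2.2.1]{Art}.
\item[(A3)] For $v$ finite, if $\Pi(\Psi_v)$ has a generic member, then $\Psi_v$ is tempered \cite[\S9]{HLL}; see also \cite{HLL2}.
\item[(A4)] A self-dual cuspidal representation of $\GL_m$ over a totally real field, which is regular algebraic up to a twist by $|\det|^{1/2}$, is tempered at all finite places. This follows from \cite[Th.~1.2]{Car} by base change to a CM field; cf.\ \cite[Th.~2.1.1]{BLGGT}.
\end{enumerate}
The results on which \cite{ArtS} and \cite{Art} were originally conditional are supplied by \cite{AGIKMS} and \cite{HD}.

\subsection{One Generic Component}

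When $\bG'$ is quasi-split at all finite places, the next proposition can be read off from Ta\"ibi's multiplicity formula \cite{Tai} together with (A3) and (A4). We need all inner forms, but only at split places, so we give the argument.

\begin{prp}\label{PR:tempered}
Let $\pi$ be an automorphic representation of $\bG'$ which is trivial on $\bG'(k_\infty)$. If $\pi_w$ is generic, then $\pi_\eta$ is tempered.
\end{prp}

\begin{proof}
Choose a compact open $K^{\eta,w}\leq\bG'(\A^{\infty,\eta,w})$ fixing a nonzero vector of $\pi$. We use test functions $f=f_\eta f_wf^{\eta,w}$, where $f^{\eta,w}$ is the idempotent attached to $\bG'(k_\infty)K^{\eta,w}$. Take the part of the identity (A1) with the Hecke eigenvalues of $\pi$. Since $\bG'$ is anisotropic, it reads
\begin{equation}\label{EQ:trace}
\sum_\sigma m(\sigma)\dim(\sigma^{\infty,\eta,w})^{K^{\eta,w}}\tr\sigma_\eta(f_\eta)\tr\sigma_w(f_w)
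=\sum_{\mathbf{E},\Psi'}c(\mathbf{E},\Psi')f^{\mathbf{E}}(\Psi').
\end{equation}
Here $\sigma$ ranges over the automorphic representations which are trivial at infinity and have these Hecke eigenvalues. All the $\Psi'$ map to a single parameter $\Psi=\boxplus\Pi_i[b_i]$, by the Jacquet--Shalika classification. The left side is not identically zero, so some term on the right is not.

Archimedean transfer respects infinitesimal characters. So at every real place, the infinitesimal character of $\Psi$ is that of the trivial representation,
\[
\Big\{\tfrac{e-1}{2},\tfrac{e-3}{2},\dots,\tfrac{1-e}{2}\Big\}.
\]
It follows that the infinitesimal character of $\Pi_i$ consists of distinct elements of $\frac{e-b_i}{2}+\Z$. It is stable under negation, as $\Pi_i$ is unitary. Since $\Psi$ is self-dual and there are no repetitions, $\Pi_i$ must be self-dual. Thus (A4) applies to each $\Pi_i$, and $\Psi_\eta$ and $\Psi_w$ are bounded.

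The group $\bG'$ is split at $\eta$ and $w$, and changing the normalization of the transfer factors there only changes scalars. By (A2), the right side of \eqref{EQ:trace} is a linear combination of characters of members of $\Pi(\Psi_\eta)\times\Pi(\Psi_w)$. The coefficients on the left are nonnegative, and that of $\pi$ is positive. By linear independence of characters, $\pi_\eta\in\Pi(\Psi_\eta)$ and $\pi_w\in\Pi(\Psi_w)$. Now (A3) gives $b_i=1$ for all $i$. Hence $\Psi_\eta$ is tempered, and so is $\pi_\eta$.
\end{proof}

\begin{cor}\label{CR:tempered}
Let $\pi$ be an automorphic representation of $\bG$ which is trivial on $\bG(k_\infty)$. In the orthogonal case, assume that it is trivial on $\bZ(\A)$. If $\pi_w$ is generic, then $\pi_\eta$ is tempered.
\end{cor}

\begin{proof}
Only the orthogonal case needs proof. The map
\[
\bG(k)\bZ(\A)\lm\bG(\A)/\bG(k_\infty)\to\bG'(k)\lm\bG'(\A)/\bG'(k_\infty)
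\]
is injective, since a spinor norm which is everywhere locally a square is a square, and $\bG(k_\infty)\to\bG'(k_\infty)$ is onto. Both spaces are profinite, so restriction of locally constant functions is surjective. Hence $\pi$ is a quotient of the restriction of an automorphic representation $\pi'$ of $\bG'$ which is trivial at infinity.

The groups $\bG$ and $\bG'$ have the same unipotent subgroups, so $\pi'_w$ is generic. Thus $\pi'_\eta$ is tempered. The image of $\bG(F)$ is open of finite index in $\bG'(F)$, so $\pi_\eta$ is tempered as well.
\end{proof}

\section{Existence of Ramanujan Covers}\label{sec:existence}

We keep the datum and the place $w$ of Chapter~\ref{sec:automorphic}, and identify $\bG(k_w)$ with $\tilde{\bS}(k_w)$. Let $\ell$ be the residue characteristic of $w$. We consider compact open subgroups of the form
\begin{equation}\label{EQ:level}
K=J\times K^w,\qquad J\leq\bG(k_w),\quad K^w\leq\bG(\A^{\infty,\eta,w}),
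\end{equation}
with $\Gamma(K)\leq_\calB G$. \emph{In the orthogonal case, we always assume that $K^w$ contains $\bZ(\A^{\infty,\eta,w})$.}

\subsection{A Criterion for Being a Ramanujan Cover}

\begin{prp}\label{PR:criterion}
Let $K'\leq K$ be an open normal subgroup which contains $K\cap\bZ(\A^{\infty,\eta})$ and has abelian quotient. Suppose that $(J,\chi|_J)$ is a Whittaker pair for every nontrivial character $\chi$ of $K/K'$. Then $X(K')\to X(K)$ is a completely Ramanujan Galois cover with group $K/K'$.
\end{prp}

\begin{proof}
Since $\Lambda(K)$ is dense in $K$ and $\Lambda(K)\cap\bZ(k)\subseteq K'$, we have $\Gamma(K)/\Gamma(K')\cong K/K'$. By \eqref{EQ:strong}, $\LL{\Gamma(K')\lm G}$ is the space of vectors in $\LL{\bG(k)\lm\bG(\A)}$ fixed by $\bG(k_\infty)\bZ(k_\eta)K'$. It decomposes according to the characters of $K/K'$, and the trivial character contributes $\LL{\Gamma(K)\lm G}$.

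An irreducible subrepresentation of the complement is therefore isomorphic to $\pi_\eta$, where $\pi$ is automorphic, is trivial on $\bG(k_\infty)\bZ(k_\eta)$, and contains a vector on which $K$ acts by a nontrivial character $\chi$ of $K/K'$. By Lemma~\ref{LM:generic}, $\pi_w$ is generic. In the orthogonal case, the central character of $\pi$ is trivial on $\bZ(\A^w)$ and on $\bZ(k)$, and these generate $\bZ(\A)$. So $\pi_\eta$ is tempered by Corollary~\ref{CR:tempered}, and we conclude by (R1).
\end{proof}

\subsection{Covers of Prescribed Prime Degree}

\begin{thm}\label{TH:every-prime}
For every prime $\ell$, infinitely many pairwise non-isomorphic finite quotients of $\calB$ have a completely Ramanujan cyclic cover of degree $\ell$.
\end{thm}

\begin{proof}
By Lemma~\ref{LM:field}, there is a datum which splits at a place $w\neq\eta$ above $\ell$. Let $K_0=I^+\times K_0^w$, where $K_0^w$ is a product of local factors, contains the center, and is hyperspecial almost everywhere. For a large place $u$, let $K$ be obtained from $K_0$ by replacing the $u$-factor with the product of $\bZ(k_u)$ and the first congruence subgroup. By Lemma~\ref{LM:free}, $\Gamma(K)\leq_\calB G$. The size of $X(K)$ tends to infinity with $q_u$.

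Let $\chi$ be an affine generic character of $I^+$, and put $K'=\ker\chi\times K^w$. By \ref{subsec:Iwahori}, $K'$ has index $\ell$ in $K$ and contains $K\cap\bZ(\A^{\infty,\eta})$. Now apply Propositions~\ref{PR:Iwahori} and~\ref{PR:criterion}.
\end{proof}

\subsection{Random Covers}

We say that $K$ as in \eqref{EQ:level} has \emph{principal level at $w$} if $\ell$ is odd and $J$ is the first congruence subgroup of \ref{subsec:congruence}. A nonzero class in $H^1(X,\Z/\ell)$ determines a cyclic cover of $X$ of degree $\ell$.

\begin{thm}\label{TH:random}
Suppose that $K$ has principal level at $w$, and let $X=X(K)$. The proportion of classes in $H^1(X,\Z/\ell)$ which are nonzero and define a completely Ramanujan cover of $X$ is positive, and is at least $1-C_nq_w^{-3}$.
\end{thm}

\begin{proof}
The group $J$ meets the center trivially, so $\pi_1(X)=\Gamma(K)\cong\Lambda(K)$. By Theorem~\ref{TH:CSP} and \ref{subsec:congruence},
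\[
H^1(X,\Z/\ell)=\Hom(J,\Z/\ell)\oplus\Hom(K^w,\Z/\ell)\cong\frg(\kappa_w)\oplus\Hom(K^w,\Z/\ell).
\]
Suppose the first component $Y$ of a class is cyclic, and let $K'\leq K$ be the kernel of the class. As $\ell$ is odd, $K'$ contains $K\cap\bZ(\A^{\infty,\eta})$. The nontrivial characters of $K/K'$ restrict on $J$ to the characters $\chi_{iY}$ with $0<i<\ell$, and each $iY$ is cyclic. So the cover is completely Ramanujan, by Propositions~\ref{PR:cyclic} and~\ref{PR:criterion}. The first component of a uniformly random class is uniform in $\frg(\kappa_w)$, so Lemma~\ref{LM:count} finishes the proof.
\end{proof}

\begin{cor}\label{CR:virtual}
Let $X_0$ be any finite quotient of the building of $\Sp_{2n}(F)$. For every sufficiently large prime $\ell$, there is a finite cover $X\to X_0$ such that all but a proportion $C_n\ell^{-3}$ of the classes in $H^1(X,\Z/\ell)$ define completely Ramanujan covers of $X$.
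\end{cor}

\begin{proof}
By Margulis' arithmeticity theorem \cite[Ch.~IX]{Mar}, the group $\pi_1(X_0)$ is commensurable with $\Gamma(K_0)$ for some datum. By Theorem~\ref{TH:CSP}, we may shrink $K_0$ so that $\Gamma(K_0)\leq\pi_1(X_0)$ and $K_0$ is a product of local factors. For large $\ell$ and $w\mid\ell$, the group $\bG$ is split at $w$ and the $w$-factor of $K_0$ is hyperspecial. Replace this factor by its first congruence subgroup and apply Theorem~\ref{TH:random}.
\end{proof}

\begin{remark}
The degree need not be prime. If $Y\in\frg(\kappa_w)$ is cyclic, then so are all its nonzero $\kappa_w$-multiples. The common kernel of the corresponding characters gives a completely Ramanujan cover of $X(K)$ of degree $q_w$. When $K$ is obtained from a fixed group by imposing principal level at $w$, this degree is comparable to $|X(K)|^{1/(2n^2+n)}$.
\end{remark}

\section{Quotients Without Ramanujan Covers}\label{sec:none}

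\begin{thm}\label{TH:none}
Let $n\geq4$. The building of $\Sp_{2n}(F)$ has infinitely many pairwise non-isomorphic finite quotients $X$ such that no finite cover of $X$ of degree greater than $1$ is Ramanujan in dimension $0$.
\end{thm}

The proof has two parts. We first show that a Ramanujan cover must remain connected over a certain subcomplex, coming from $\Sp_{2n-2}$. We then choose the level so that no cover does.

\subsection{The Construction}

Take $k$, $\eta$ and $D$ as in the proof of Lemma~\ref{LM:field}. Let $\bG$ be the unitary group of $\sum\bar{x}_iy_i$ on $D^n$, and let $\bH$ be the stabilizer of the first basis vector. Fix a maximal order $\calO_D$. At each finite place $v$, choose an isomorphism $\calO_D\otimes\calO_v\cong\mathrm{M}_2(\calO_v)$. It identifies the stabilizer of $\calO_D^n$ in $\bG(k_v)$ with $\Sp_{2n}(\calO_v)$, and its intersection with $\bH(k_v)$ with the pointwise stabilizer $\Sp_{2n-2}(\calO_v)$ of a hyperbolic plane $W$. Put
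\[
K_0=\prod_{v\neq\eta}\Sp_{2n}(\calO_v),\qquad\Lambda_0=\Lambda(K_0).
\]

Let $w\neq\eta$ be a place of odd residue characteristic $\ell$, and let $0\neq a\in W(\kappa_w)$. Let $U_a\leq\Sp_{2n}(\kappa_w)$ be the group of elements which fix $a$ and act trivially on $a^\perp/\kappa_wa$. We define $K(w,a)=\prod_{v\neq\eta}K_v$, where $K_w$ is the preimage of $U_a$ and $K_v=\Sp_{2n}(\calO_v)$ for $v\neq w$. Finally, put $H_v=K_v\cap\bH(k_v)$.

The group $K_w$ is pro-$\ell$, so $\Lambda(K(w,a))\cong\Gamma(K(w,a))$. By Lemma~\ref{LM:free}, we have $\Gamma(K(w,a))\leq_\calB G$ for all but finitely many $w$.

\subsection{A Spectral Obstruction}

\begin{prp}\label{PR:obstruction}
For all but finitely many $w$, there is $a$ with the following property. Let $\Lambda'\leq\Lambda\leq\Lambda(K(w,a))$ be subgroups of finite index, and let $\Delta=\Lambda\cap\bH(k)$. If $\Lambda'\Delta\neq\Lambda$, then the cover $\Lambda'\lm\calB\to\Lambda\lm\calB$ is not Ramanujan in dimension $0$.
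\end{prp}

\begin{proof}
Let $o$ be the vertex fixed by $K_\eta=\Sp_{2n}(\calO_\eta)$, let $\calY=\bH(F)o$, and write $q=q_\eta$. Let $t\in\bH(F)$ act by $\mathrm{diag}(\varpi,\varpi^{-1})$ on a hyperbolic plane in $W^\perp$ and trivially on its complement, where $\varpi$ is a uniformizer of $F$. For $m\geq1$, write $go\sim g'o$ if $g^{-1}g'\in K_\eta t^mK_\eta$. This is a symmetric relation on $Go$. Let $T$ be its adjacency operator, extended by zero to the other vertices.

The modulus character of $\Sp_{2n}$ takes the value $q^{2nm}$ on a dominant conjugate of $t^m$. By the standard estimates for double cosets and for Harish-Chandra's function \cite[\S I.1, Lm.~II.1.1]{Wal}, the norm of $T$ on $\ell^2(\calB^{(0)})$ is at most $Cm^Cq^{nm}$, with $C$ independent of $m$. On the other hand, each $y\in\calY$ has the same number $r$ of neighbors in $\calY$, and $r\geq q^{(2n-2)m}$. Since $2n-2>n$, we can fix $m$ such that
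\begin{equation}\label{EQ:beats}
r>\|T\|_{\ell^2(\calB^{(0)})}.
\end{equation}

Let $\Sigma$ be the set of $\gamma\in\Lambda_0$ for which $\gamma y'=y$ or $\gamma y'\sim y$ for some $y,y'\in\calY$. The group $\Delta_0=\Lambda_0\cap\bH(k)$ has finitely many orbits on $\calY$, as $\bH$ is anisotropic. Hence $\Sigma-\Delta_0$ is a finite union of double cosets $\Delta_0\gamma_i\Delta_0$. No $\gamma_i$ lies in $\bH(k)$, so for almost all $w$, no $\gamma_i$ fixes $W(\kappa_w)$ pointwise. Each $\gamma_i$ then fixes at most a line in $W(\kappa_w)$. For $q_w$ large, we can choose $a$ outside these lines. Since $\Delta_0$ and $\Lambda$ fix $a$, we obtain
\begin{equation}\label{EQ:embedded}
\Sigma\cap\Lambda\subseteq\Delta .
\end{equation}

Suppose $\Lambda'\Delta\neq\Lambda$. Then there is a nonzero function $\phi:\Lambda'\lm\Lambda\to\R$ which is right $\Delta$-invariant and has sum zero. Define a function $f$ on the vertices of $\Lambda'\lm\calB$ by
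\[
f(\Lambda'\gamma y)=\phi(\Lambda'\gamma)\qquad(\gamma\in\Lambda,\ y\in\calY),
\]
and $f=0$ elsewhere. It is well defined by \eqref{EQ:embedded}. It is new, because $\Lambda$ acts freely on the vertices and $\phi$ has sum zero.

By \eqref{EQ:embedded} again, the neighbors of $\gamma y$ in $\Lambda\calY$ are exactly its $r$ neighbors in $\gamma\calY$, and $f$ is constant on the image of $\gamma\calY$. So $Tf=rf$ on the support of $f$, and $\langle Tf,f\rangle=r\|f\|^2$. In view of \eqref{EQ:beats} and (R2), the cover is not Ramanujan in dimension $0$.
\end{proof}

\subsection{Transitive Actions}

We need the following consequence of the classification of antiflag transitive groups \cite[Ths.~I--III]{CK}: if $n\geq4$ and $q\geq5$, then no proper subgroup of $\Sp_{2n}(\mathbb{F}_q)$ is transitive on the pairs $(x,y)$ with $\langle x,y\rangle=1$. (Such a subgroup is transitive on the antiflags $(\mathbb{F}_qx,y^\perp)$. The exceptions in the classification have $q\leq4$ or dimension at most $6$.)

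\begin{lem}\label{LM:local}
Let $v\neq\eta$ be a finite place, and let $\Omega$ be a finite set with a continuous action of $K_v$. If $H_v$ is transitive on $\Omega$, then $|\Omega|=1$.
\end{lem}

\begin{proof}
Suppose otherwise. Passing to a quotient, we may assume that $\Omega=K_v/M$ with $M$ a maximal open subgroup. Let $R$ be the first congruence subgroup of $\Sp_{2n}(\calO_v)$.

Assume first that $v=w$. As $K_w$ is pro-$\ell$, the group $M$ is the kernel of a character $\chi$. Its restriction to $R$ is $\chi_Y$ for some $Y\in\frg(\kappa_w)$ which commutes with $U_a$. Identify $\frg$ with the symmetric square of $\kappa_w^{2n}$. For $x\in W^\perp$, the element $E=a\cdot x$ satisfies $E^3=0$ and $\exp(\pm E)\in U_a$. So $Y$ commutes with $2E=\exp(E)-\exp(-E)$, that is,
\[
(Ya)\cdot x+a\cdot(Yx)=0\qquad\forall\,x\in W^\perp .
\]
By unique factorization in the symmetric algebra, $Ya=\lambda a$ and $Yx=-\lambda x$ for all $x\in W^\perp$, for some scalar $\lambda$. Since $W^\perp$ is nondegenerate and $Y\in\frg$, we get $\lambda=0$. Thus $Y$ kills $W^\perp$. Now $H_w$ is the first congruence subgroup of $\Sp(W^\perp)$, because $U_a\cap\Sp(W^\perp)=1$. Hence $\chi$ is trivial on $H_w$, which contradicts transitivity.

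Assume next that $v\neq w$, so that $q_v\geq5$. If $R\leq M$, then $M/R$ is a proper subgroup of $\Sp_{2n}(\kappa_v)$ whose product with $\Sp_{2n-2}(\kappa_v)$ is the whole group. It is then transitive on the pairs $(x,y)$ with $\langle x,y\rangle=1$, which is impossible.

Thus $R$ is transitive on $\Omega$. Let $\zeta\in\calO_v^\times$ be a root of unity of order $q_v-1$, and let $c$ act by $\mathrm{diag}(\zeta,\zeta^{-1})$ on $W$ and trivially on $W^\perp$. The order of $c$ is prime to the pro-order of $R$. In the solvable image of $\langle c\rangle R$ in $\mathrm{Sym}(\Omega)$, a point stabilizer therefore contains a conjugate of the image of $c$, by Hall's theorem. So $c$ has a fixed point. Since $c$ commutes with the transitive group $H_v$, it acts trivially.

The elements $\zeta-1$ and $\zeta^2-1$ are units. Taking commutators with $c$, we see that the kernel of the action contains the $\calO_v$-points of a short and of a long root group. By conjugation it contains those of all root groups, and these generate $K_v$. This contradicts $|\Omega|>1$.
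\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:none}]
Choose $w$ and $a$ as in Proposition~\ref{PR:obstruction}, and put $K=K(w,a)$, $\Lambda=\Lambda(K)$ and $X=X(K)$. The size of $X$ tends to infinity with $q_w$. A finite cover of $X$ corresponds to a subgroup $\Lambda'\leq\Lambda$ of finite index. By Theorem~\ref{TH:CSP}, $\Lambda'=\Lambda(K')$ for an open subgroup $K'\leq K$, and $\Omega:=\Lambda/\Lambda'=K/K'$.

Suppose the cover is Ramanujan in dimension $0$. By Proposition~\ref{PR:obstruction}, the group $\Lambda\cap\bH(k)$ is transitive on $\Omega$, and hence so is $\prod_vH_v$. Since $K'$ is open, there is a finite set of places $S$ such that $\prod_{v\in S}H_v$ is transitive. Take $S$ minimal.

Suppose $v\in S$. The group $K_v$ commutes with $\prod_{u\in S-\{v\}}H_u$, so it permutes the orbits of this group, and $H_v$ permutes them transitively. By Lemma~\ref{LM:local} there is only one orbit, contradicting the minimality of $S$. Thus $S$ is empty, $|\Omega|=1$, and the cover is trivial.
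\end{proof}

\begin{remark}\label{RM:final}
Let $K_1\leq K(w,a)$ be obtained by replacing $K_w$ with the first congruence subgroup. Theorem~\ref{TH:random} applies to $X(K_1)$.

(i) The complex $X(K_1)$ is a nontrivial cover of $X(K(w,a))$. By the proof of Theorem~\ref{TH:none}, the operator $T$ has an eigenvalue on $X(K_1)$ which exceeds its norm on $\calB$, with an eigenfunction that is new. So $X(K_1)$ is not a Ramanujan complex, although, for large $q_w$, almost all of its cyclic covers of degree $\ell$ are completely Ramanujan.

(ii) If $0\neq Y\in\frg(\kappa_w)$ kills $W^\perp$, then $\chi_Y$ is trivial on $H_w$. By Proposition~\ref{PR:obstruction}, the corresponding cover of $X(K_1)$ is not Ramanujan. Thus ``almost all'' cannot be replaced by ``all'' in Theorem~\ref{TH:random}.
\end{remark}

\end{document}
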